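\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{\bf P\'osa's theorem holds for all hypergraphs\\ up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\'arf\'as and S\'ark\"ozy conjectured that every $k$-uniform hypergraph $H$ has a vertex partition into at most $\alpha(H)$ linear cycles, subsets of edges and single vertices. We prove this up to an absolute constant factor, and without assuming uniformity: $2\alpha(H)-1$ parts suffice if all edges have at least four vertices, and $4\alpha(H)-1$ parts always suffice. We also show that for $k\ge 4$, unlike for $k=3$, no constant lower bound on the strong degrees forces a linear cycle.
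\end{abstract}

\section{Introduction}

All hypergraphs here are finite and their edges have at least two vertices. A vertex set is {\em independent} if it contains no edge, and $\alpha(H)$ is the largest size of an independent set of $H$. A {\em linear cycle} (or loose cycle) is a cyclic sequence of three or more edges in which neighboring edges share exactly one vertex and all other pairs are disjoint. A {\em piece} of $H$ is the vertex set of a linear cycle, a nonempty subset of an edge, or a single vertex. Let $p(H)$ be the least number of pieces that partition $V(H)$.

P\'osa \cite{Posa} proved that $p(G)\le\alpha(G)$ for every graph $G$. The following extension was proposed in \cite{GS}; see also \cite[Conjecture 7]{Survey} and \cite[Conjecture 9.22]{SiSz}.

\begin{conjecture}[Gy\'arf\'as--S\'ark\"ozy, \cite{GS}]\label{conj}
Every $k$-uniform hypergraph $H$ satisfies $p(H)\le\alpha(H)$.
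\end{conjecture}

Gy\'arf\'as and S\'ark\"ozy \cite{GS} showed that $p(H)$ is bounded by some function of $k$ and $\alpha(H)$. They also proved the conjecture with weak cycles, where neighboring edges may share several vertices, in place of linear ones. For $k=3$, Gy\'arf\'as, Gy\H ori and Simonovits \cite{GGS} proved it for hypergraphs that have no linear cycle at all. Again for $k=3$, Ergemlidze, Gy\H ori and Methuku \cite{EGMcover} proved that $\alpha(H)$ pieces suffice to {\em cover} the vertices, the cycles being edge-disjoint. These results with the bound $\alpha(H)$ give up linearity or disjointness, or restrict $H$. For $p(H)$ itself we know of no published bound that is linear in $\alpha(H)$, for any $k\ge 3$.

Our main result gives such a bound, with a constant that does not depend on $k$.

\begin{theorem}\label{main}
Let $H$ be a hypergraph with $V(H)\ne\emptyset$ in which every edge has at least four vertices. Then $p(H)\le 2\alpha(H)-1$.
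\end{theorem}

Thus Conjecture \ref{conj} is true within a factor of two for every $k\ge4$. Smaller edges can be allowed at the price of a larger constant.

\begin{theorem}\label{all}
Every hypergraph $H$ with $V(H)\ne\emptyset$ satisfies $p(H)\le 4\alpha(H)-1$. If every edge has at least three vertices, then $p(H)\le\frac52\alpha(H)-1$.
\end{theorem}

These bounds have the right order of magnitude, even for connected hypergraphs. Indeed, for $n\ge k\ge 3$, the $k$-subsets of an $n$-set that contain a fixed $(k-1)$-set form a hypergraph with $\alpha=n-1$ and $p=n-k+1$. We do not reach the conjectured constant $1$.

P\'osa's proof takes an end vertex of a longest path and uses the fact that the other edges at this vertex close cycles. In a hypergraph such an edge may meet an edge of the path in two vertices and close no linear cycle. For triple systems this obstacle is limited. The {\em strong degree} $d^+(v)$ is the largest number of edges through $v$ that are pairwise disjoint apart from $v$. One of the main theorems of \cite{GGS} says that a $3$-uniform hypergraph with all strong degrees at least three has a linear cycle (see \cite{EGM} for further work on these hypergraphs). It was asked in \cite{GGS} which of the results there extend to higher uniformities. This one does not, whatever constant replaces three.

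\begin{theorem}\label{strong}
For all $k\ge4$ and $s\ge 0$ there is a $k$-uniform hypergraph on $k^s$ vertices that has no linear cycle and satisfies $d^+(v)\ge s$ for every vertex $v$.
\end{theorem}

Accordingly, the proof of Theorem \ref{main} does not use longest paths. It uses the observation, familiar from the Chv\'atal--Erd\H os theorem \cite{CE}, that two consecutive vertices of a longest cycle cannot be joined by a detour outside the cycle. We cover the surroundings of these two vertices recursively, one after the other. The absence of a detour lets us combine the two independent sets obtained.

\subsection{Paths and frames}

For $X\subseteq V(G)$, let $G-X$ be the hypergraph on $V(G)\setminus X$ formed by the edges of $G$ that avoid $X$. A {\em linear path} is a nonempty sequence of sets in which consecutive sets share exactly one vertex and all other pairs are disjoint. It is a {\em $u$--$v$ path} if $u$ lies in its first set only and $v$ lies in its last set only.

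Let $\cF$ be a family, possibly empty, of nonempty subsets of $V(G)$. An {\em $\cF$-path} is a linear path $(f,g_1,\dots,g_\ell)$ with $\ell\ge0$, $f\in\cF$ and $g_1,\dots,g_\ell\in E(G)$. In the induction, the members of $\cF$ will be the remnants of the edges at a deleted vertex. They may start paths and supply parts, but they are never used in cycles.

\begin{definition}\label{frame}
A {\em frame} for $(G,\cF)$ is a triple $(X,S,\cP)$, where $S\subseteq X\subseteq V(G)$ and $\cP$ is a partition of $X$ into pieces of $G$ and nonempty subsets of members of $\cF$, with the following properties.
\begin{itemize}
\item[\rm(F1)] Every edge of $G$ that meets $S$ also meets $X\setminus S$.
\item[\rm(F2)] For every nonempty $A\subseteq S$ there is an $\cF$-path inside $X$ that has exactly one vertex in $A$.
\end{itemize}
\end{definition}

By (F1), the union of $S$ with any independent set of $G-X$ is independent in $G$. Therefore
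\begin{equation}\label{drop}
\alpha(G)\ge |S|+\alpha(G-X).
\end{equation}
Frames thus play the role that skeletons (maximal linear trees) play in \cite{GGS}. Remnants of the edges at a deleted vertex are also carried through the induction in \cite{EGMcover}, where they are allowed in cycles.

\section{Proof of Theorems \ref{main} and \ref{all}}

Throughout this section let
$$k\in\{2,3,4\},\qquad c=\frac{k+2}{k-1},$$
so that $c=4,\frac52,2$, respectively. Both theorems follow from the next statement, which is suited to induction.

\begin{theorem}\label{tech}
Let $G$ be a hypergraph whose edges have at least $k$ vertices, and let $\cF$ be a family of nonempty subsets of $V(G)$. Then $(G,\cF)$ has a frame $(X,S,\cP)$ of one of the following types.
\begin{itemize}
\item Type I. $|\cP|\le c|S|-2$.
\item Type II. $|\cP|=|S|\le1$, and every member of $\cF$ meets $X\setminus S$.
\item Type III. $|\cP|=|S|=1$, and $\cF$ has a one-element member.
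\end{itemize}
\end{theorem}

To deduce Theorems \ref{main} and \ref{all}, let $H$ have at least one vertex and only edges of size at least $k$. We show $p(H)\le c\,\alpha(H)-1$ by induction on $|V(H)|$. Pick a vertex $z$ and apply Theorem \ref{tech} to $H$ and $\cF=\{\{z\}\}$. All parts of the resulting frame are pieces of $H$. Since $\cF\ne\emptyset$, a frame of Type II cannot have $X=\emptyset$. Hence $X\neq\emptyset$ and $|\cP|\le c|S|-1$, whatever the type. We also have $p(H-X)\le c\,\alpha(H-X)$, by induction or because $H-X$ has no vertices. Now (\ref{drop}) gives
$$p(H)\le |\cP|+p(H-X)\le c|S|-1+c\,\alpha(H-X)\le c\,\alpha(H)-1.$$

\medskip\noindent{\bf Proof of Theorem \ref{tech}.}
We use induction on $|V(G)|$. If $\cF=\emptyset$, the empty frame is of Type II. This covers the case $V(G)=\emptyset$. From now on let $\cF\ne\emptyset$.

\medskip\noindent{\bf Case 1.} No edge of $G$ meets a member of $\cF$ in exactly one vertex.

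\medskip
If $\{a\}\in\cF$ for some vertex $a$, then no edge contains $a$, and $X=S=\{a\}$ gives a frame of Type III. Assume that all members of $\cF$ have at least two vertices, and choose $f\in\cF$ and $a\in f$. Every edge through $a$ contains another vertex of $f$. So if all members of $\cF$ meet $f\setminus\{a\}$, then $(f,\{a\},\{f\})$ is a frame of Type II.

Otherwise some $f'\in\cF$ avoids $f\setminus\{a\}$. Since $|f'|\ge2$, there is a vertex $a'\in f'\setminus f$. Put
$$X=f\cup f',\qquad S=\{a,a'\},\qquad \cP=\{f,\ f'\setminus f\}.$$
An edge through $a$ has a second vertex in $f$, and an edge through $a'$ but not $a$ has a second vertex in $f'$. In both cases this vertex is in $X\setminus S$, so (F1) holds. For (F2), use the path $(f)$ if $a\in A$, and the path $(f')$ if $A=\{a'\}$. As $2\le 2c-2$, this frame is of Type I.

\medskip\noindent{\bf Case 2.} Some edge of $G$ meets some $f\in\cF$ in a single vertex $z$.

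\medskip
In the rest of the section we build a frame of Type I for this case.

\subsection{Construction of the frame}

Let $G_0=G-(f\setminus\{z\})$. It has an edge through $z$. If $z$ lies on a linear cycle of $G_0$, let $C$ be such a cycle with as many edges as possible. If not, let $C$ consist of a single edge of $G_0$ through $z$. Call a vertex of a cycle a {\em joint} if it lies in two edges of the cycle. We choose an edge $h$ of $C$, distinct vertices $u,v\in h$ and an $\cF$-path $R$ as follows.
\begin{itemize}
\item If $C$ is a single edge, let $h$ be this edge, $u=z$, $v$ any other vertex of $h$, and $R=(f)$.
\item If $C$ is a cycle and $z$ is a joint, let $u=z$, let $h$ be an edge of $C$ through $u$, let $v$ be the other joint in $h$, and let $R=(f)$.
\item If $C$ is a cycle and $z$ lies in only one edge $g$ of $C$, let $u$ be a joint in $g$, let $h$ be the other edge of $C$ through $u$, let $v$ be the other joint in $h$, and let $R=(f,g)$.
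\end{itemize}
Set $Y=f\cup V(C)$. In all three cases $R$ and $(R,h)$ are $\cF$-paths inside $Y$, the vertex $u$ lies in the last set of $R$ only, and $v$ is not on $R$.

\begin{claim}\label{detour}
No $u$--$v$ path consisting of two or more edges of $G$ meets $Y$ in $u$ and $v$ only.
\end{claim}

\begin{proof}
Such a path would lie in $G_0$. If $C$ is a single edge, the path and $h$ form a linear cycle through $z$. If $C$ is a cycle, replacing $h$ by the path gives a longer linear cycle, and this cycle still contains $z$, because $z=u$ or $z\in g$. Either outcome contradicts the choice of $C$.
\end{proof}

We now apply the induction hypothesis at $u$ and then at $v$. If a frame obtained in this way has several types, we fix one of them.

\medskip\noindent{\bf The first frame.} Let
$$G_1=G-Y,\qquad \cF_1=\{e\setminus\{u\}:\ e\in E(G),\ e\cap Y=\{u\}\}.$$
The members of $\cF_1$ have at least $k-1\ge1$ vertices. By induction, $(G_1,\cF_1)$ has a frame $(X_1,S_1,\cP_1)$ of one of the three types. Put $U=\{u\}$ if it is of Type II, and $U=\emptyset$ otherwise.

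\medskip\noindent{\bf The second frame.} Let $G_2=G_1-X_1$ and
$$E_2=\{e\in E(G):\ v\in e\subseteq V(G_2)\cup S_1\cup U\cup\{v\}\}.$$
We say that $v$ is {\em blocked} if some edge of $E_2$ has no vertex in $G_2$. In that event let $(X_2,S_2,\cP_2)$ be the empty frame and put $W=\emptyset$. If $v$ is not blocked, then
$$\cF_2=\{e\cap V(G_2):\ e\in E_2\}$$
consists of nonempty sets. By induction, $(G_2,\cF_2)$ has a frame $(X_2,S_2,\cP_2)$ of one of the three types. Put $W=\{v\}$ if it is of Type II, and $W=\emptyset$ otherwise.

\medskip
Finally, let
$$X=Y\cup X_1\cup X_2,\qquad S=S_1\cup S_2\cup U\cup W.$$
Let $\cP$ consist of the parts of $\cP_1$ and $\cP_2$, the set $V(C)$, and the set $f\setminus\{z\}$ if it is nonempty.

\begin{claim}\label{isframe}
$(X,S,\cP)$ is a frame for $(G,\cF)$.
\end{claim}

\begin{proof}
Clearly $\cP$ is a partition of $X$. The members of $\cF_1$ and $\cF_2$ are subsets of edges of $G$, so all parts of $\cP_1$ and $\cP_2$ are pieces of $G$. So is $V(C)$, and $f\setminus\{z\}$ is a subset of a member of $\cF$.

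To check (F1), suppose that an edge $e$ meets $S$ but not $X\setminus S$. If $v\in e$, then $W=\{v\}$ and $e\in E_2$. The second frame is then of Type II, so $e$ meets $X_2\setminus S_2$, a contradiction. If $v\notin e$ and $u\in e$, then $U=\{u\}$ and $e\setminus\{u\}\in\cF_1$. The first frame is then of Type II, so $e$ meets $X_1\setminus S_1$, again a contradiction. Hence $e$ is an edge of $G_1$. By (F1) for the first frame, $e$ avoids $S_1$, so it is an edge of $G_2$. By (F1) for the second frame, it avoids $S_2$. Thus $e$ does not meet $S$ at all, contrary to our assumption.

To check (F2), let $\emptyset\ne A\subseteq S$, and note that $S\cap Y\subseteq\{u,v\}$. If $u\in A$, use the path $R$. If $u\notin A$ and $v\in A$, use $(R,h)$. We may therefore assume that $A\subseteq S_1\cup S_2$.

If $A$ meets $S_1$, take an $\cF_1$-path inside $X_1$ with exactly one vertex in $A\cap S_1$. Add $u$ to its first set, which turns that set into an edge of $G$, and put $R$ in front. The result is an $\cF$-path inside $Y\cup X_1$ with exactly one vertex in $A$.

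If $A\subseteq S_2$, take an $\cF_2$-path inside $X_2$ with exactly one vertex in $A$. Its first set is $e\cap V(G_2)$ for some $e\in E_2$. Replace this set by $e$. The added vertices belong to $S_1\cup\{u,v\}$, so we still have a linear path inside $X$ with exactly one vertex in $A$. If $u\in e$, then $e$ meets $R$ in $u$ only, and we put $R$ in front. If $u\notin e$, then $e\cap Y=\{v\}$, and we put $(R,h)$ in front. Both ways we get the required $\cF$-path.
\end{proof}

\subsection{The number of parts}

Property (F2) is needed for the next claim, which shows that the first frame takes few vertices away from the edges of $E_2$.

\begin{claim}\label{large}
Suppose that $e\in E_2$ has $j\ge2$ vertices outside $G_2$. Then the first frame is of Type II and $|S_1|\ge j-2$.
\end{claim}

\begin{proof}
These $j$ vertices lie in $S_1\cup\{u,v\}$, which gives the inequality. If the first frame is not of Type II, then $U=\emptyset$. So $e\cap Y=\{v\}$, and $A=e\cap X_1$ is a nonempty subset of $S_1$. By (F2), some $\cF_1$-path inside $X_1$ has exactly one vertex $a$ in $A$. Cut this path after the first set that contains $a$, add $u$ to its first set, and append $e$. We obtain a $u$--$v$ path of at least two edges of $G$ that meets $Y$ in $u$ and $v$ only. This contradicts Claim \ref{detour}.
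\end{proof}

Define
$$w_1=c\,(|S_1|+|U|)-|\cP_1|,\qquad w_2=c\,(|S_2|+|W|)-|\cP_2|.$$
Since $|\cP|\le|\cP_1|+|\cP_2|+2$, we have $c|S|-|\cP|\ge w_1+w_2-2$. Hence $(X,S,\cP)$ is of Type I once we prove the following.

\begin{claim}\label{count}
$w_1+w_2\ge4$.
\end{claim}

\begin{proof}
If $v$ is blocked, then $w_2=0$. Apart from this, the type of the $i$-th frame gives
$$
\begin{array}{ll}
w_i\ge2 & \mbox{for Type I},\\
w_i=c+(c-1)|S_i|\ge2\quad & \mbox{for Type II},\\
w_i=c-1 & \mbox{for Type III}.
\end{array}
$$
The first frame can be of Type III only if $k=2$, and then $c-1=3$. So $w_1\ge2$ always, and we may assume that $w_2<2$.

Then either $v$ is blocked, or the second frame is of Type III and $k\ge3$. Put $m=0$ in the first case and $m=1$ in the second. In both cases $w_2=m(c-1)$, and some $e\in E_2$ has exactly $m$ vertices in $G_2$. This edge has at least $k-m\ge2$ vertices outside $G_2$. By Claim \ref{large}, the first frame is of Type II and $|S_1|\ge k-m-2$. Therefore
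$$w_1+w_2\ge c+(c-1)(k-m-2)+m(c-1)=(k-1)c-(k-2)=4,$$
as claimed.
\end{proof}

This finishes Case 2 and proves Theorem \ref{tech}, and with it Theorems \ref{main} and \ref{all}. \qed

\section{Proof of Theorem \ref{strong}}

The construction is recursive, like those of edge-colored graphs with large color degrees and no properly colored cycle (see \cite{Gutin}). Let $H_0$ be a single vertex. Given $H_s$, take $k$ disjoint copies of it, with vertex sets $V_1,\dots,V_k$. Choose $b_i\in V_i$ for each $i$ and put $B=\{b_1,\dots,b_k\}$. To form $H_{s+1}$, add the {\em new edges}
$$(B\setminus\{b_i\})\cup\{x\}\qquad(1\le i\le k,\ x\in V_i).$$
Then $H_{s+1}$ is $k$-uniform and has $k^{s+1}$ vertices. Each $x\in V_i$ lies in a new edge that meets $V_i$ in $x$ only, so its strong degree grows by at least one.

Suppose that $H_s$ has no linear cycle but $H_{s+1}$ has one. This cycle must use a new edge. Any two new edges share at least $k-2\ge2$ vertices, so it uses exactly one, say $e$. Its other edges form a path, which lies within a single $V_i$ and meets $e$ in two vertices. This is impossible, as $|e\cap V_i|=1$. \qed

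\section{Conjectures, open problems}

In Case 2 of the proof of Theorem \ref{tech} we spend two parts, $V(C)$ and $f\setminus\{z\}$, to replace one family by two. The second part only serves to secure (F2), and it is the main obstacle to lowering the constant in Theorem \ref{main}. Since the proof never uses uniformity, it is natural to ask for more than Conjecture \ref{conj}.

\begin{problem}
Does $p(H)\le\alpha(H)$ hold for every hypergraph $H$, uniform or not?
\end{problem}

\begin{problem}
Fix $k\ge4$. Does every $k$-uniform hypergraph on $n$ vertices with no linear cycle have a vertex of strong degree $O(\log n)$? By Theorem \ref{strong} this would be best possible.
\end{problem}

\begin{problem}
Triple systems with no linear cycle are $3$-colorable {\rm\cite{GGS}}. Is the same true in every uniformity?
\end{problem}

\end{document}
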